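\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{df}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\title{A direct approach to minimal dynamical systems \\
on the product of the Cantor set and the circle}
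\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin and Matui proved that a minimal extension of a Cantor system by
rotations of the circle has an $A\T$ crossed product, and that
$K$-theory detects approximate $K$-conjugacy of rigid extensions by
isometries. We give short proofs of both theorems.
The circle algebras are constructed directly, with no classification
or uniqueness theorem. The approximate conjugacies are read off from
Euler trails in a finite graph.
\end{abstract}

\section{Introduction}

Putnam \cite{Pu} showed, by an explicit construction based on Berg's
technique \cite{B}, that the crossed product of a Cantor minimal system
is an $A\T$-algebra. Its ordered $K$-theory determines the system up to
strong orbit equivalence \cite{GPS}, and up to approximate $K$-conjugacy
\cite{LM1}. In \cite{LM2,LM3}, Lin and Matui carried this picture over
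to minimal homeomorphisms $\alpha\times\phi$ of $X\times\T$, where $X$
is the Cantor set. The main result of \cite{LM3} has two parts.
First, if every $\phi_x$ is a rotation, then the crossed product is a
simple $A\T$-algebra of tracial rank at most one, and the rank is zero
exactly when the system is rigid \cite[Theorem 4.3]{LM3}.
Second, for rigid systems in which every $\phi_x$ is an isometry,
approximate $K$-conjugacy is equivalent to a condition on $K$-groups
\cite[Theorem 7.3]{LM3}.

The first part is reached there indirectly. Two uniqueness theorems from
classification theory are combined into a criterion for approximate
unitary equivalence of unitaries in algebras of tracial rank one.
This bounds the tracial rank of the crossed product, and the $A\T$
structure is then deduced from the classification theorem of \cite{L5}.
The later general results on minimal homeomorphisms \cite{LP,TW,L6}
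also yield an $A\T$ structure by way of classification.
The second part uses the tracial Rohlin property of a $\Z_2$-action
and a series of corrections in the topological full group.
Lin, Liu and Wei \cite{LLW} have recently extended the second part to
non-isometric cocycles, again by full group corrections and with the
help of \cite{LP}. We do not treat that extension.

In this paper we prove both parts in full
(Theorems \ref{AT} and \ref{TR}, and Theorem \ref{Kconj}).
The starting point is that the cocycle induced on a suitable clopen set
is uniformly close to a constant, which may be prescribed
(Lemma \ref{induce}). A single involution then cuts the system into
periodic towers and one small tower with an almost constant return
cocycle. This involution hardly moves the circle coordinate, so Berg's
technique applies to it as it stands and no uniqueness theorem is needed.
The periodic towers give circle algebras. The small tower carries an
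approximate representation of a rotation algebra whose angle is at our
disposal, and for a convenient angle we write down the circle algebras
by hand. The same cutting gives the tracial rank, whether or not
orientation is preserved. From the theory of $A\T$-algebras we use only
their local characterization and the semiprojectivity of circle algebras.

For the second part, the $K$-theoretic hypothesis says that each tower of
one system defines an almost balanced flow on a finite graph attached to
the other. After one parity correction, Euler's theorem turns these flows
into an approximate conjugacy. The statement also asks for an isomorphism
and for unitaries. For these we quote two standard facts about tracial
rank zero (Theorem \ref{TAF}), which are taken as known in \cite{LM3}
as well. Other borrowed ideas are credited where they are used.

\section{Preliminaries}

Let $\T$ be the unit circle in the complex plane. The group $\Isom(\T)$
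consists of the maps $g(t)=ct^{\pm1}$ with $c\in\T$. We write $\deg g$ for
the exponent and use the bi-invariant metric
$d(g,g')=\max_t|g(t)-g'(t)|$. Maps of different degrees are at distance $2$.

Throughout, $X$ is the Cantor set, $\phi:X\to\Isom(\T)$ is continuous, and
\[ h=\alpha\times\phi:(x,t)\mapsto(\alpha x,\phi_x(t)) \]
is a minimal homeomorphism. Put
$\phi^j_x=\phi_{\alpha^{j-1}x}\cdots\phi_{\alpha x}\phi_x$.
The crossed product $A=C^*(X\times\T,h)$ is unital, separable, simple and
nuclear, and satisfies the UCT. It is generated by $C(X)$, the function
$z(x,t)=t$ and a unitary $u$ with $u^*fu=f\circ h$.
The letter $\mu$ always denotes an $\alpha$-invariant probability measure.
The system is \emph{rigid} if each $\mu$ has only one $h$-invariant lift,
necessarily its product with Lebesgue measure.

The system is \emph{orientation preserving} if
$\deg\phi_x=s(x)s(\alpha x)$ for a continuous $s:X\to\{\pm1\}$.
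In this case we conjugate by $(x,t)\mapsto(x,t^{s(x)})$, so that every
$\phi_x$ is a rotation, and we let $G$ be the group of rotations.
Otherwise we let $G=\Isom(\T)$.

A Kakutani-Rohlin partition is obtained by cutting a nonempty clopen set,
the base, into clopen pieces $U$ on which the first return time is a
constant $L$. The levels $U,\alpha U,\dots,\alpha^{L-1}U$ form a tower
of height $L$. As the base shrinks to a point, the heights tend to infinity
and its measure tends to zero uniformly in $\mu$. Cutting the base more
finely makes given continuous functions nearly constant on the levels.
Recall also that if a continuous function has zero (respectively, positive)
integral for all invariant probability measures, then its ergodic averages
tend to zero (respectively, are eventually positive) uniformly.

The next lemma is the classical argument for compact group extensions
(cf.\ \cite{F}).

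\begin{lem}\label{recur}
For every nonempty open $O\subset X$ and $\dt>0$ there is $R\in\N$ such
that, for all $x\in X$ and $g\in G$, any $R$ consecutive positive integers
include one, $j$, with $\alpha^jx\in O$ and $d(\phi^j_x,g)<\dt$.
\end{lem}

\begin{proof}
By compactness it suffices to show that $(x,g)\mapsto(\alpha x,\phi_xg)$
is minimal on $X\times G$. Let $M$ be a minimal subset. Each right
translate $Mg$ is minimal too, so the fibers of $M$ over $X$ are cosets of
the closed subgroup $H=\{g:Mg=M\}$. The equivariant map
$(x,g)\mapsto(x,g(1))$ sends $M$ onto $X\times\T$. Hence $H$ is infinite
and contains all rotations. If $H\ne G$, then $s(x)=\deg g$ for
$(x,g)\in M$ defines a continuous function with
$\deg\phi_x=s(x)s(\alpha x)$, contrary to the definition of $G$.
\end{proof}

A \emph{circle algebra} is a finite direct sum of matrix algebras over
$C(\T)$, and an $A\T$-algebra is an inductive limit of a sequence of these.

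\begin{thm}[\cite{E,Lo}; see also {\cite[Section 3.2]{Ro}}]\label{local}
Every homomorphism from a circle algebra to a quotient
$\prod_kD_k/\bigoplus_kD_k$ lifts to $\prod_kD_k$.
A separable $C^*$-algebra is an $A\T$-algebra if each of its finite subsets
can be approximated arbitrarily well from homomorphic images of circle
algebras.
\end{thm}

\begin{df}[\cite{L2}]\label{dfTR}
Let $\cI$ be the class of finite direct sums of algebras $M_k$ and
$M_k(C[0,1])$. A unital simple $C^*$-algebra $B$ has $TR(B)\le1$ if, given
a finite set $\cF\subset B$, $\ep>0$ and a nonzero $a\in B_+$, there are a
projection $p$, equivalent to one in $\overline{aBa}$, and a nonzero
subalgebra $C\in\cI$ with unit $1-p$, such that each element of $\cF$ is
within $\ep$ of $pBp\oplus C$. If $C$ can always be taken finite
dimensional, then $TR(B)=0$.
\end{df}

Here and in Theorem \ref{local} the approximating sets are subalgebras,
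so it is enough to approximate finite subsets of a generating set.
Tracial rank zero passes to corners and implies real rank zero and
cancellation of projections \cite{L1}.
The following will be used only in the proof of Theorem \ref{Kconj}.

\begin{thm}[\cite{L3,L4}]\label{TAF}
Let $B$ and $B'$ be unital separable simple nuclear $C^*$-algebras of
tracial rank zero which satisfy the UCT.
\begin{enumerate}
\item Every isomorphism between their invariants
$(K_0,K_0^+,[1],K_1)$ is induced by an isomorphism $B\to B'$.
\item Unitaries $v,v'\in B$ with spectrum $\T$ are approximately unitarily
equivalent if $[v]=[v']$ in $K_1(B)$ and $\tau(v^k)=\tau(v'^k)$ for all
$k\in\Z$ and all tracial states $\tau$.
\end{enumerate}
\end{thm}

\section{Cutting the orbits}

In this section we fix $\lambda\in G$. It is arbitrary in the orientation
preserving case, and of degree $-1$ otherwise. Our aim is to confine the
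aperiodic part of $h$ to one small tower with return cocycle close to
$\lambda$.

\begin{lem}\label{induce}
For every nonempty clopen $O\subset X$ and $\dt>0$ there is a nonempty
clopen $V\subset O$ whose first return time $r$ satisfies
$d(\phi_x^{r(x)},\lambda)<\dt$ for all $x\in V$.
\end{lem}

\begin{proof}
Let $\Lambda\subset G$ be the open $\dt/3$-ball about $\lambda$. For large
$l$, the set $\Lambda^l$ contains all elements of degree $(\deg\lambda)^l$.
So $G=\Lambda^k\cup\Lambda^{k+1}$ for some $k$. Take $R$ from Lemma
\ref{recur} for $O$ and $\dt/3$, and a nonempty clopen $W\subset O$ whose
first return time $r_W$ exceeds $kR$.

For $x\in W$ write $\phi_x^{r_W(x)}=g_l\cdots g_1$ with $g_i\in\Lambda$ and
$l\in\{k,k+1\}$. Choose $0=j_0<j_1<\dots<j_{l-1}\le kR$ with
$\alpha^{j_i}x\in O$ and $d(\phi_x^{j_i},g_i\cdots g_1)<\dt/3$, and put
$j_l=r_W(x)$. Then
\[ d\bigl(\phi_x^{j_i}(\phi_x^{j_{i-1}})^{-1},\lambda\bigr)<\dt
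\qquad(1\le i\le l). \]
The same integers work near $x$, so $l$ and the $j_i$ may be taken locally
constant on $W$. Put $V=\{\alpha^{j_i}x:x\in W,\ 0\le i<l\}$.
The first return of $\alpha^{j_{i-1}}x$ to $V$ is $\alpha^{j_i}x$, and the
lemma follows.
\end{proof}

We use Berg's technique \cite{B} in the following form.

\begin{lem}\label{berg}
Let $v$ be a unitary and $q$ a projection such that $q_j=v^jqv^{-j}$,
$0\le j\le N$, are mutually orthogonal. Then
$w=\exp\bigl(i\pi\sum_{j=0}^{N-1}(1-j/N)q_j\bigr)$ satisfies
$\|wvw^*-(1-2q)v\|\le\pi/N$.
\end{lem}

\begin{proof}
We have
$wvw^*v^*=(1-2q)\exp\bigl(-\frac{i\pi}{N}(q_1+\dots+q_N)\bigr)$.
\end{proof}

For a unitary $v$, let $S_n(v)$ be the $n\times n$ cyclic shift with $1$'s
just below the diagonal and $v$ in the upper right corner.
If $V,\alpha V,\dots,\alpha^{n-1}V$ are disjoint clopen sets, we regard
$M_n(1_VA1_V)$ as a corner of $A$ through the matrix units
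$u^j1_Vu^{-l}$. The next statement is modelled on Putnam's approximation
for Cantor systems \cite{Pu}.

\begin{prop}\label{cut}
Let $\cF\subset C(X)$ be finite and let $\ep,\dt>0$. There are a clopen
partition $\{\alpha^jV_i:0\le i\le k,\ 0\le j<n_i\}$ of $X$ with $k\ge1$,
and unitaries $w\in A$ and $v\in1_{V_0}A1_{V_0}$, with the following
properties, where $z_i=z1_{V_i}$.
\begin{enumerate}
\item $\|v^*z_0v-\lambda(z_0)\|<\dt$, and $n_0\mu(V_0)<\dt$ for all $\mu$.
\item Let $C_i\subset1_{V_i}A1_{V_i}$, $0\le i\le k$, be any
$C^*$-subalgebras with $1_{V_i}\in C_i$, $\dist(z_i,C_i)<\ep$ and
$\dist(v,C_0)<\ep$. Then each element of $\cF\cup\{z,u\}$ is within $2\ep$
of $w^*\bigl(\bigoplus_iM_{n_i}(C_i)\bigr)w$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ range over $\cF\cup\{z\}$, and fix $N>\pi/\ep$. After decreasing
$\dt$, we can choose a nonempty clopen $U$ such that
$U,\alpha U,\dots,\alpha^NU$ are disjoint and
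\begin{equation}\label{unif}
|f(h^j(x,t))-f(h^j(x',t'))|<\ep/2
\quad(x,x'\in U,\ |t-t'|<2\dt,\ 0\le j\le N).
\end{equation}
Pick $\bar x\in U$. By Lemma \ref{recur} there is $n\ge1$ with
$\alpha^n\bar x\in U$ and $d(\phi_{\bar x}^n,\lambda)<\dt$.
Apply Lemma \ref{induce} to a small neighborhood of $\bar x$. We obtain $V$,
with first return time $r$, such that $V,\alpha V,\dots,\alpha^nV$ are
disjoint, $V\cup\alpha^nV\subset U$, $n\mu(V)<\dt$ for all $\mu$, and
\begin{equation}\label{both}
d(\phi_x^n,\lambda)<\dt,\qquad d(\phi_x^{r(x)},\lambda)<\dt\qquad(x\in V).
\end{equation}
Put $V_0=V$ and $n_0=n$. Cut $\alpha^nV$ into clopen sets $V_1,\dots,V_k$
on which $r\circ\alpha^{-n}-n$ has a constant value $n_i\ge1$. This gives
a partition of $X$ as stated. Fix $x_i\in V_i$. If the neighborhood of
$\bar x$ and the sets $V_1,\dots,V_k$ are small enough, then
\begin{equation}\label{flat}
|f(h^j(x,t))-f(h^j(x_i,t))|<\ep/2\qquad(x\in V_i,\ t\in\T,\ 0\le j<n_i).
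\end{equation}
The first return unitary $v=\sum_mu^m1_{r^{-1}(m)}$ satisfies (1) by
\eqref{both}.

The partial isometry $b=vu^{-n}$ goes from $1_{\alpha^nV}$ to $1_V$. Hence
\[ s=b+b^*+1-1_{V\cup\alpha^nV} \]
is a self-adjoint unitary, and $q=(1-s)/2\le1_U$. Lemma \ref{berg} gives a
unitary $w$ with $\|wuw^*-su\|<\ep$. The unitary $s$ implements the
involution which exchanges $h^n(x,t)$ and $h^{r(x)}(x,t)$ for $x\in V$.
These points lie in $U\times\T$, and by \eqref{both} their circle
coordinates differ by less than $2\dt$. Since the projections
$u^jqu^{-j}$ lie under the orthogonal projections $1_{\alpha^jU}$, which
commute with $f$, \eqref{unif} yields
\[ \|[w,f]\|\le2\max_{j<N}\|[u^jqu^{-j},f]\|
=\max_{j<N}\|[s,f\circ h^j]\|\le\ep/2. \]

On every level other than the top of a tower, $su$ agrees with $u$.
Moreover $su^n1_V=v$, and $su^{n_i}1_{V_i}=b^*b1_{V_i}=1_{V_i}$ for $i\ge1$.
Thus
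\[ su=S_{n_0}(v)\oplus S_{n_1}(1)\oplus\dots\oplus S_{n_k}(1). \]
By \eqref{flat}, $f$ is within $\ep/2$ of a direct sum of diagonal matrices,
whose entries in the $i$-th summand are scalars or of the form
$cz_i^{\pm1}$ with $c\in\T$. These matrices and $su$ are within $\ep$ of
$\bigoplus_iM_{n_i}(C_i)$, which proves (2).
\end{proof}

\section{Circle algebras}

It remains to approximate the pair $z_0,v$. Since $\lambda$ is at our
disposal, one good angle for each tolerance will do.
In the next lemma only, $z$ and $u$ denote the generators of the rotation
algebra $A_\theta=C(\R/\Z)\rtimes\Z$. Thus $z(t)=e^{2\pi it}$ and
$fu=uf(\cdot+\theta)$, and $A_\theta$ is universal for two unitaries with
$u^*zu=e^{2\pi i\theta}z$.
The lemma is a weak form of the theorem of Elliott and Evans \cite{EE},
which we do not use. As in \cite{BKR,EL}, we cut down by an almost central
Rieffel projection \cite{Ri}.

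\begin{lem}\label{rotation}
For every $\ep>0$ there are $\theta\in\R$ and a homomorphism from a circle
algebra to $A_\theta$ whose image is within $\ep$ of $z$ and of $u$.
\end{lem}

\begin{proof}
Suppose that unitaries $a,b$ satisfy $a^k=1$ and $ab=\zeta ba$, where
$\zeta$ is a primitive $k$-th root of unity. Then $b$ permutes the spectral
projections of $a$ cyclically, so $C^*(a,b)$ is a quotient of
$M_k(C(\T))$. We shall find two such pairs in complementary corners.

Fix a continuous $\rho\ge0$ on $\R$ which vanishes outside $(-3/8,3/8)$ and
satisfies $\sum_{k\in\Z}\rho(\cdot+k/2)^2=1$. Note that $\rho=1$ on
$[-1/8,1/8]$. For an integer $q\ge8$ put $r=q+1$ and
$\theta=\frac12(\frac1q+\frac1r)$, so that
\[ q\theta=1-\frac1{2r},\qquad r\theta=1+\frac1{2q}. \]
Let $y(t)\in[-1/2,1/2)$ be congruent to $qt$ modulo $1$, and define
\[ a_l=\rho\Bigl(y-\frac l{2r}\Bigr)\rho(y)\in C(\R/\Z),\qquad
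T_m=\sum_{l\equiv m\ (\mathrm{mod}\ r)}u^la_l. \]
We have $a_l=0$ for $|l|\ge3r/2$, and
\begin{equation}\label{slide}
y(t+l\theta)=y(t)-\frac l{2r}\in(-3/8,3/8)\quad\text{whenever }a_l(t)\ne0.
\end{equation}
It follows that $(u^la_l)^*=u^{-l}a_{-l}$ and
$u^ka_k\,u^la_l=u^{k+l}a_{k+l}\,\rho(y-\frac l{2r})^2$.
Summing over $l$ in a residue class, with $k+l$ fixed, we obtain
\[ T_m^*=T_{-m},\qquad T_mT_{m'}=T_{m+m'}. \]
So $T_0$ is a projection, and $T_1$ is a unitary in its corner with
$T_1^r=T_0$. Also
\[ \|T_{\pm1}-u^{\pm1}T_0\|
\le3\bigl\|\rho(\cdot-\tfrac1{2r})-\rho\bigr\|_\infty\to0
\qquad(q\to\infty). \]
Hence $T_1$ is close to both $uT_0$ and $T_0u$. Put $e=1-T_0$. For large
$q$ the element $eue$ is invertible in $eA_\theta e$, and its unitary part
$v$ satisfies $\|u-(T_1+v)\|\to0$.

Choose unitaries $z',z''\in C(\R/\Z)$, both within $2\pi/q$ of $z$, with
\[ z'(t)=e^{2\pi i(t+y(t)/q)}\ \text{ if }|y(t)|\le\tfrac38,\qquad
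z''(t)=e^{2\pi i\lfloor qt\rfloor/q}\ \text{ if }|y(t)|\ge\tfrac1{16}. \]
Since $\theta-\frac1{2qr}=\frac1r$, \eqref{slide} gives
$z'T_m=e^{2\pi im/r}T_mz'$. So $(T_1,z'T_0)$ is a pair of the required kind
in $T_0A_\theta T_0$, with $k=r$.

Next, $e=1-a_0-u^ra_r-u^{-r}a_{-r}$. If $a_r(t)\ne0$, then
$1/8<y(t)<3/8$, and so $z''(t+r\theta)=z''(t+\frac1{2q})=z''(t)$.
Thus $z''$ commutes with $u^ra_r$, and hence with $e$.
The functions $1-a_0$ and $a_{\pm r}$ are supported in $\{|y|\ge1/8\}$,
so $e$ annihilates all functions vanishing on this set.
On this set $(z'')^q=1$ and $z''(\cdot+\theta)=e^{2\pi i/q}z''$. Therefore
\[ (z''e)^q=e,\qquad z''(eue)=e^{2\pi i/q}(eue)z''. \]
The last relation passes to $v$, so $(z''e,v)$ is a pair of the required
kind in $eA_\theta e$, with $k=q$. Finally
$\|z-(z'T_0+z''e)\|\le4\pi/q$. Any sufficiently large $q$ will do.
\end{proof}

\begin{cor}\label{soft}
For every $\ep\in(0,1)$ there are $c\in\T$ and $\dt>0$ with the following
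property. If unitaries $a,b$ in a unital $C^*$-algebra $D$ satisfy
$\|b^*ab-ca\|<\dt$, then both are within $\ep$ of the image of one unital
homomorphism from a circle algebra to $D$.
\end{cor}

\begin{proof}
Take $\theta$ and $\pi:C\to A_\theta$ from Lemma \ref{rotation}, and put
$c=e^{2\pi i\theta}$. Counterexamples $a_k,b_k\in D_k$ for $\dt=1/k$ would
define a homomorphism $A_\theta\to\prod D_k/\bigoplus D_k$.
Lift its composition with $\pi$ to homomorphisms $\pi_k:C\to D_k$.
For large $k$, $\pi_k(C)$ is within $\ep$ of $a_k$ and $b_k$. In particular
it contains an invertible element, so $\pi_k$ is unital.
This is a contradiction.
\end{proof}

\begin{thm}\label{AT}
If $\alpha\times\phi$ is minimal and every $\phi_x$ is a rotation, then
$A$ is a unital simple $A\T$-algebra.
\end{thm}

\begin{proof}
Let $\cF\subset C(X)$ be finite and let $\ep\in(0,1)$. Take $c$ and $\dt$
from Corollary \ref{soft}, and apply Proposition \ref{cut} with
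$\lambda(t)=ct$. The corollary provides an image
$C_0\subset1_{V_0}A1_{V_0}$ of a circle algebra within $\ep$ of $z_0$ and
$v$. Put $C_i=C^*(z_i)$ for $i\ge1$. Then
$w^*(\bigoplus_iM_{n_i}(C_i))w$ is an image of a circle algebra, and it is
within $2\ep$ of each element of $\cF\cup\{z,u\}$.
Theorem \ref{local} applies.
\end{proof}

\section{Tracial rank}

We return to an arbitrary isometric cocycle. The small tower of Proposition
\ref{cut} can now be discarded, and Lemma \ref{berg} will move the winding
of each $z_i$ into a small corner. We first record a standard comparison
argument, whose last step is from \cite{GW}.

\begin{lem}\label{compare}
For every nonzero $a\in A_+$ there is $\eta>0$ such that $1_W$ is equivalent
to a projection in $\overline{aAa}$ whenever $W\subset X$ is clopen and
$\mu(W)<\eta$ for all $\mu$.
\end{lem}

\begin{proof}
Scale $a$ so that its conditional expectation onto $C(X\times\T)$ has norm
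one, and take $\sum_{|k|\le K}f_ku^k$ within $1/4$ of $a$. There is a
nonempty open $\Omega\subset X\times\T$ on which $|f_0-1|<1/2$ and which is
disjoint from $h^k\Omega$ for $0<|k|\le K$. By minimality there is a
partition of unity $g_0,\dots,g_J$ with $g_j$ supported in $h^{-j}\Omega$.
Choose a nonempty clopen $O$ with $O,\alpha O,\dots,\alpha^JO$ disjoint, and
put $b=\sum_ju^jg_j^{1/2}1_O$. Then $b^*b=1_O$ and $b\in C_0(\Omega)A$, so
$\|b^*ab-1_O\|<3/4$. Hence $a^{1/2}b(b^*ab)^{-1/2}$ is a partial isometry
from $1_O$ to a projection in $\overline{aAa}$.

Put $\eta=\min_\mu\mu(O)>0$, and let $W$ be as stated. In a Kakutani-Rohlin
partition which refines $W$ and $O$ and has sufficiently high towers, each
tower has fewer levels in $W$ than in $O$. So $1_W$ is equivalent to a
subprojection of $1_O$.
\end{proof}

\begin{lem}\label{matrix}
Let $0<\ep<1$, $n>1+\pi/\ep$ and $2n\le m\le M$. Let $c_1,\dots,c_M\in\T$
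satisfy $|c_j-e^{2\pi ij/m}|<\ep$ for $j\le m$, and put $D=M_M(C(\T))$.
Then $Z(t)=\diag(c_1t,\dots,c_Mt)$ is within $3\ep$ of an algebra
$pDp\oplus C$, where $p$ is unitarily equivalent to a constant projection
of rank $n$ and $C\in\cI$ has unit $1-p$.
If $m=M$, then $C$ can be taken finite dimensional.
\end{lem}

\begin{proof}
The matrix $t\diag(e^{2\pi ij/m})_{j\le m}$ is unitarily equivalent to
$tS_m(1)$. Put $v=S_n(t^M)\oplus S_{m-n}(t^{m-M})$, and let $s$ exchange the
first basis vectors of its two blocks. Both $sv$ and $tS_m(1)$ are weighted
cyclic shifts whose unitary weights have product $t^m$, so they are
conjugate by a diagonal unitary. Apply Lemma \ref{berg} to $v$ with
$q=(1-s)/2$ and $N=n-1$. It shows that $Z$ is within $2\ep$ of a unitary
conjugate of $S_n(t^M)\oplus Z'$, where
\[ Z'=S_{m-n}(t^{m-M})\oplus\diag(c_{m+1}t,\dots,c_Mt). \]
If $m=M$, then $Z'$ is constant and we are done.

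In general $\det Z'$ is constant, and we conclude by a well-known argument
(cf.\ \cite{Ph}). Unitary matrices with a repeated eigenvalue have
codimension three. So after an arbitrarily small perturbation
$Z'(e^{2\pi i\xi})$ has $K=M-n$ distinct eigenvalues for each
$\xi\in[0,1]$. The real numbers $a$ for which $e^{2\pi ia}$ is an eigenvalue
form an increasing sequence $(a_k(\xi))_{k\in\Z}$, continuous in $\xi$,
with $a_{k+K}=a_k+1$. We have $a_k(1)=a_{k+\nu}(0)$ for a fixed $\nu$, and
summing over $1\le k\le K$ shows that $\nu$ is the winding number of
$\det Z'$. So $\nu=0$. Hence $Z'=e^{2\pi iH}$, where $H\in M_K(C(\T))$ is
self-adjoint with eigenvalues $a_1,\dots,a_K$. The spectrum of $H$ is a
finite union of intervals and points, so $C^*(1,H)\in\cI$.
\end{proof}

\begin{lem}\label{corner}
Let $V\subset X$ be nonempty and clopen, and let $0<\ep<1$. Then $z1_V$ is
within $4\ep$ of an algebra $pAp\oplus C$, where $C\in\cI$ has unit $1_V-p$,
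and $p\le1_V$ is equivalent to $1_W$ for a clopen $W\subset V$ with
$\mu(W)\le\ep\mu(V)$ for all $\mu$.
If $h$ is rigid, then $C$ can be taken finite dimensional.
\end{lem}

\begin{proof}
Fix an integer $n>1+\pi/\ep$. For $x\in X$, $L\in\N$ and
$\sigma\in\deg G\subset\{\pm1\}$, put
\[ c_j=\phi_x^j(1),\qquad
J_\sigma=\{0\le j<L:\alpha^jx\in V,\ \deg\phi_x^j=\sigma\}. \]
Take $R$ from Lemma \ref{recur} for $V$ and $\ep$. Then
$|J_\sigma|\ge L/R-1$. Moreover, for $L>2nR$ the family
$(c_j)_{j\in J_\sigma}$, suitably ordered, satisfies the hypothesis of Lemma
\ref{matrix} with $m=2n$.

Suppose that $h$ is rigid, and let $k\ne0$. The ergodic averages of
$z^k1_V$, namely
\[ \frac1L\sum_\sigma t^{\sigma k}\sum_{j\in J_\sigma}c_j^k, \]
tend to zero uniformly in $(x,t)$. Taking Fourier coefficients in $t$, we
get $|J_\sigma|^{-1}\sum_{j\in J_\sigma}c_j^k\to0$ uniformly in $x$.
By Weyl's criterion the families $(c_j)_{j\in J_\sigma}$ become
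equidistributed, uniformly in $x$. So for large $L$, when ordered by
increasing argument, they satisfy the hypothesis with $m=M=|J_\sigma|$.

Take a Kakutani-Rohlin partition refining $V$, with heights large enough for
the above, whose base has measure at most $\ep\mu(V)/2n$ for all $\mu$.
For a tower with lowest level $U$ and height $L$, form $c_j$ and $J_\sigma$
from a point $x\in U$. We may assume that $d(\phi^j_{x'},\phi_x^j)<\ep$
for $x'\in U$ and $j<L$. The levels indexed by $J_\sigma$ carry a copy of
$M_{|J_\sigma|}(C(\T))$, in which $z^\sigma1_U$ plays the role of $t$.
The units of all these copies add up to $1_V$, and $z1_V$ is within $\ep$ of
the sum of the matrices $\diag(c_jt)_{j\in J_\sigma}$.
Apply Lemma \ref{matrix} in each copy, and let $W$ consist of $n$ levels
from each $J_\sigma$.
\end{proof}

\begin{thm}\label{TR}
Let $\alpha\times\phi$ be minimal, with $\phi_x\in\Isom(\T)$ for all $x$.
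Then $TR(A)\le1$, and $TR(A)=0$ if the system is rigid.
If every $\phi_x$ is a rotation, then conversely $TR(A)=0$ implies rigidity.
\end{thm}

\begin{proof}
Let $\cF\subset C(X)$ be finite and let $a\in A_+$ be nonzero. Take $\eta$
from Lemma \ref{compare}, and let $0<\ep<\min(1,\eta/2)$. Apply Proposition
\ref{cut} with $\dt=\ep$ and any admissible $\lambda$. Put
$C_0=1_{V_0}A1_{V_0}$. For $i\ge1$ let $C_i=p_iAp_i\oplus C_i'$ and
$W_i\subset V_i$ be given by Lemma \ref{corner} for $V_i$ and $\ep/4$. Put
\[ C=w^*\Bigl(\bigoplus_{i\ge1}M_{n_i}(C_i')\Bigr)w,\qquad p=1-1_C. \]
Then $C\in\cI$, and $C$ is finite dimensional in the rigid case.
Each element of $\cF\cup\{z,u\}$ is within $2\ep$ of $pAp\oplus C$.
The projection $p$ is equivalent to the characteristic function of a clopen
set of measure $n_0\mu(V_0)+\sum_{i\ge1}n_i\mu(W_i)<2\ep<\eta$.
This verifies Definition \ref{dfTR}.

For a rotation cocycle, the maps $(x,t)\mapsto(x,ct)$ commute with $h$ and
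define a continuous action of $\T$ on $A$. This action moves each projection
along a homotopy, so it preserves its traces. If $TR(A)=0$, then the
projections span a dense subspace, and so every trace is invariant under the
action. Every $h$-invariant probability measure extends to a trace. It is
therefore invariant under rotations, and hence is a product with Lebesgue
measure.
\end{proof}

\section{Approximate $K$-conjugacy}

Let $h'=\beta\times\psi$ be a second minimal system with isometric cocycle,
over a Cantor set $Y$, and let $B$ be its crossed product.
All notation and conventions apply to both systems.
We fix a metric on $X$ and use the maximum metric on $X\times\T$.

We identify $K_0(C(X\times\T))$ and $K_1(C(X\times\T))$ with $C(X,\Z)$ by
means of rank and winding number, and write $[f]_i$ for the image of
$f\in C(X,\Z)$ in $K_i(A)$. A homeomorphism $\Gamma:Y\times\T\to X\times\T$
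has the form $(y,t)\mapsto(\gamma y,\omega_y(t))$. With
$s(y)=\deg\omega_y$, it acts on these groups by
\[ \Gamma_0^*f=f\circ\gamma,\qquad\Gamma_1^*f=s\cdot(f\circ\gamma). \]
Put
\[ \Delta_0f=f-f\circ\alpha,\qquad
\Delta_1f=f-(\deg\phi)\cdot(f\circ\alpha). \]
By the Pimsner-Voiculescu sequence \cite{PV}, $[f]_i=0$ if and only if $f$
is in the range of $\Delta_i$ on $C(X,\Z)$, and
$K_1(A)=\{[f]_1:f\in C(X,\Z)\}\oplus\Z[u]$.
The following is known (see \cite[Section 2]{LM2}).

\begin{lem}\label{torsion}
If $h$ is orientation preserving, then $K_1(A)$ is torsion free.
Otherwise $[o]_1$ has order two, where $o=(1-\deg\phi)/2$.
\end{lem}

\begin{proof}
In the first case $\Delta_1=\Delta_0$. If $nf=\Delta_0g$, then $g$ is
invariant modulo $n$, hence constant modulo $n$, and so $f$ is in the range
of $\Delta_0$. In the second case note that $2o=\Delta_11$.
If $o=\Delta_1f$, then $\Delta_1(1-2f)=0$, and the sign of $1-2f$ shows that
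$h$ is orientation preserving.
\end{proof}

The next proposition is the dynamical content of Theorem \ref{Kconj}.
Euler trails were used to approximate Cantor homeomorphisms in \cite{BDK}.
The device of spreading a rotation along a tower appears in \cite{M,LM2}.

\begin{prop}\label{euler}
Suppose that both or neither of $h,h'$ are orientation preserving.
Let $\kappa_i:K_i(A)\to K_i(B)$ be isomorphisms and let $\ep>0$.
Let $\cP$ be a clopen partition of $X$ into sets of diameter less than $\ep$
on which $\deg\phi$ is constant, and let $\cE$ consist of the nonempty sets
$U\cap\alpha^{-1}U'$ with $U,U'\in\cP$.
Suppose that a homeomorphism $\Gamma:Y\times\T\to X\times\T$ satisfies
\begin{equation}\label{K}
[\Gamma_i^*1_E]_i=\kappa_i[1_E]_i\qquad(E\in\cE,\ i=0,1),
\end{equation}
and that $s\equiv1$ in the orientation preserving case.
Then there is a homeomorphism $\tilde\Gamma$, isometric on each circle,
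which also satisfies \eqref{K} and for which $\tilde\Gamma h'$ and
$h\tilde\Gamma$ are uniformly within $\ep$.
\end{prop}

\begin{proof}
Consider the directed graph with vertices $\cP\times\deg G$ and edges
$\cE\times\deg G$, where the edge $(U\cap\alpha^{-1}U',\sigma)$ goes from
$(U,\sigma)$ to $(U',\sigma\deg\phi|_U)$. It is strongly connected by Lemma
\ref{recur}. For an integer function $N$ on the edges, let $\partial N$ be
the outflow minus the inflow at each vertex. Fix $U_0\in\cP$.
In the non-orientation preserving case put $b_U=1_{(U,1)}-1_{(U,-1)}$.

\emph{The flow of a tower.}
For $U\in\cP$, the function $\Delta_i1_U$ is an integer combination of the
$1_E$. So \eqref{K} gives $g_{i,U}\in C(Y,\Z)$ with
\begin{equation}\label{cob}
\Gamma_i^*\Delta_i1_U=\Delta_ig_{i,U}\qquad(i=0,1).
\end{equation}
Fix $y_0\in Y$ and put $c_U=g_{1,U}(y_0)$. Take a Kakutani-Rohlin partition
of $Y$ whose base $Y_0$ is a neighborhood of $y_0$ on which all $g_{i,U}$
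are constant. We may assume that $s$, $\deg\psi$ and all $1_E\circ\gamma$
are constant on each level. For $y\in Y_0$, lying in a tower of height $L$,
put $e_j=\deg\psi_y^j$ and
\[ I_0(f)=\sum_{j=0}^{L-1}f(\beta^jy),\qquad
I_1(f)=\sum_{j=0}^{L-1}e_jf(\beta^jy). \]
Call the tower even if $e_L=1$ and odd if $e_L=-1$. Let $N(E,\sigma)$ be the
number of $j\in\{0,\dots,L-1\}$ with $\gamma\beta^jy\in E$ and
$e_js(\beta^jy)=\sigma$. It depends only on the tower, and
\begin{equation}\label{count}
I_i(\Gamma_i^*1_E)=\sum_\sigma\sigma^iN(E,\sigma)\qquad(i=0,1).
\end{equation}
Apply $I_i$ to \eqref{cob}. The right hand sides telescope, and we get
\[ \sum_\sigma\partial N(U,\sigma)=0,\qquad
\sum_\sigma\sigma\,\partial N(U,\sigma)=(1-e_L)c_U. \]
Thus $\partial N=0$ for every even tower, and $\partial N=\sum_Uc_Ub_U$ for
every odd tower.

\emph{The parity correction.}
In the orientation preserving case there are no odd towers, and we put
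$D=0$. Otherwise let $g=\sum_Ug_{1,U}$. By \eqref{cob},
$\Delta_1g=2\Gamma_1^*o$, so $g$ is invariant, hence constant, modulo $2$.
If $g$ were even, then $\kappa_1[o]_1=[\Delta_1(g/2)]_1=0$, contrary to
Lemma \ref{torsion}. So $\sum_Uc_U$ is odd.
Take a path from $(U,\sigma)$ to $(U',\sigma')$, and subtract its mirror
image under the change of all signs. The result has boundary
$\sigma b_U-\sigma'b_{U'}$. In this way we obtain $b_U-b_{U_0}$ and
$2b_{U_0}$. Hence there is an integer function $D$ on the edges with
\[ D(E,-\sigma)=-D(E,\sigma),\qquad\partial D=b_{U_0}-\sum_Uc_Ub_U. \]

The function $D$ does not depend on $Y_0$. By Lemma \ref{recur} for $h'$,
we may therefore take $Y_0$ so small that $L>2\pi/\ep$ and $N>|D|$ on all
edges, for every tower. Put $\tilde N=N$ for even towers and $\tilde N=N+D$
for odd ones. Then $\tilde N$ is positive on all edges, has sum $L$, and
satisfies
\[ \partial\tilde N=1_{(U_0,1)}-1_{(U_0,e_L)}. \]
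By Euler's theorem there is a path $(E_j,\sigma_j)_{0\le j<L}$ from
$(U_0,1)$ to $(U_0,e_L)$ which uses each edge exactly as often as $\tilde N$
prescribes. Put $\sigma_L=e_L$.

\emph{The homeomorphism.}
Label the $j$-th level of each tower by $E_j$. The levels labelled $E$ form
a nonempty clopen set, so there is a homeomorphism $\tilde\gamma:Y\to X$
which maps this set onto $E$ for each $E\in\cE$. The labels follow paths,
and all these paths begin and end over $U_0$. Hence $\tilde\gamma\beta y$
and $\alpha\tilde\gamma y$ lie in the same member of $\cP$ for all $y\in Y$.

For $y\in Y_0$ put
$\Pi_j=\phi_{\tilde\gamma\beta^{j-1}y}\cdots\phi_{\tilde\gamma y}$, which
has degree $\sigma_j$. Then $\Pi_L^{-1}\psi_y^L$ is the rotation
$\rot(\vartheta)$ by an angle $\vartheta\in[-2\pi,2\pi]$. Since $Y_0$ is
totally disconnected, $\vartheta$ can be chosen continuous in $y$. Define
\[ \tilde\omega_{\beta^jy}=\Pi_j\,\rot(j\vartheta/L)\,(\psi_y^j)^{-1}
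\qquad(0\le j\le L). \]
This is consistent, because it gives the identity for $j=0$ and $j=L$.
For all $y\in Y$ we have
$d(\tilde\omega_{\beta y}\psi_y,\phi_{\tilde\gamma y}\tilde\omega_y)
\le2\pi/L<\ep$, where $L$ is the height of the tower containing $y$.
So $\tilde\Gamma(y,t)=(\tilde\gamma y,\tilde\omega_y(t))$ intertwines $h'$
and $h$ within $\ep$.

It remains to check \eqref{K}. On the $j$-th level $\tilde\omega$ has degree
$\sigma_je_j$, so \eqref{count} holds for $\tilde\Gamma$ and $\tilde N$.
As $I_1(\Delta_11)=1-e_L$, the functions
\[ f_0=\tilde\Gamma_0^*1_E-\Gamma_0^*1_E,\qquad
f_1=\tilde\Gamma_1^*1_E-\Gamma_1^*1_E-D(E,1)\Delta_11 \]
satisfy $I_i(f_i)=0$ for every $y\in Y_0$. Hence $f_i=\Delta_iF_i$, where
\[ F_i(\beta^jy)=-(e_j)^i\sum_{l=0}^{j-1}(e_l)^if_i(\beta^ly)
\qquad(y\in Y_0,\ 0\le j<L). \]
So $[\tilde\Gamma_i^*1_E]_i=[\Gamma_i^*1_E]_i$.
\end{proof}

\begin{df}[{\cite[Definition 7.1]{LM3}}]\label{dfK}
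The systems $h$ and $h'$ are \emph{approximately $K$-conjugate} if there are
homeomorphisms $\gamma_n:Y\times\T\to X\times\T$ and
$\sigma_n:X\times\T\to Y\times\T$, and isomorphisms $\Phi_n:A\to B$ and
$\Psi_n:B\to A$, with two properties. First,
\begin{align}
\|f\circ\gamma_nh'\gamma_n^{-1}-f\circ h\|&\to0,&
\|\Phi_n(f)-f\circ\gamma_n\|&\to0,\label{forth}\\
\|g\circ\sigma_nh\sigma_n^{-1}-g\circ h'\|&\to0,&
\|\Psi_n(g)-g\circ\sigma_n\|&\to0\label{back}
\end{align}
for all $f\in C(X\times\T)$ and $g\in C(Y\times\T)$.
Second, $[\Phi_n]=\kappa$ and $[\Psi_n]=\kappa^{-1}$ for one
$\kappa\in KL(A,B)$, which induces the $K$-theory part of an isomorphism
of the invariants $(K_0,K_0^+,[1],K_1,T)$.
\end{df}

We denote the inclusions of $C(X\times\T)$ in $A$ and of $C(Y\times\T)$
in $B$ by $j_\alpha$ and $j_\beta$.

\begin{thm}\label{Kconj}
Let $h=\alpha\times\phi$ and $h'=\beta\times\psi$ be minimal and rigid, with
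cocycles in $\Isom(\T)$. The following are equivalent.
\begin{enumerate}
\item The two systems are approximately $K$-conjugate.
\item There are an isomorphism
\[ \kappa:(K_0(A),K_0(A)^+,[1_A],K_1(A))\to
(K_0(B),K_0(B)^+,[1_B],K_1(B)) \]
and isomorphisms $\chi_n:C(X\times\T)\to C(Y\times\T)$ and
$\chi_n':C(Y\times\T)\to C(X\times\T)$ such that the equalities
\[ \kappa\circ(j_\alpha)_*=(j_\beta\circ\chi_n)_*,\qquad
\kappa^{-1}\circ(j_\beta)_*=(j_\alpha\circ\chi_n')_* \]
hold, for all large $n$, on any given finitely generated subgroups of
$K_*(C(X\times\T))$ and $K_*(C(Y\times\T))$ respectively.
\item There are an isomorphism $\Phi:A\to B$, unitaries $u_n\in A$ and
$v_n\in B$, and homeomorphisms $\gamma_n,\sigma_n$ such that \eqref{forth}
and \eqref{back} hold with $\Phi_n=\Ad v_n\circ\Phi$ and
$\Psi_n=\Ad u_n\circ\Phi^{-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
For (3)$\Rightarrow$(1) take $\kappa=[\Phi]$. For (1)$\Rightarrow$(2) take
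$\chi_n(f)=f\circ\gamma_n$ and $\chi_n'(g)=g\circ\sigma_n$, and recall that
close projections, and close unitaries, have the same class.

Assume (2). By Lemma \ref{torsion}, both or neither of the systems are
orientation preserving. Suppose that both are. By (2), $\kappa_0$ maps
$\{[f]_0:f\in C(X,\Z)\}$ onto $\{[g]_0:g\in C(Y,\Z)\}$. Since
$\Delta_0=\Delta_1$, we may redefine the isomorphism $\kappa_1$ by matching
the classes of the implementing unitaries and putting $\kappa_1[f]_1=[g]_1$
whenever $\kappa_0[f]_0=[g]_0$. Replace each homeomorphism
$\gamma\times\omega$ underlying $\chi_n$ or $\chi_n'$ by $\gamma\times\id$.
Then (2) still holds, and now $s\equiv1$.

In either case, Theorems \ref{TR} and \ref{TAF}(1) give an isomorphism
$\Phi:A\to B$ inducing $\kappa$. Let $\cP_n$ be a refining sequence of
clopen partitions of $X$ into sets of diameter less than $1/n$ on which
$\deg\phi$ is constant. For large $m$, the homeomorphism underlying $\chi_m$
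satisfies \eqref{K} for $\cP_n$. Let $\gamma_n$ be the homeomorphism given by
Proposition \ref{euler} with $\ep=1/n$. The first limit in \eqref{forth}
follows.

Each $U\in\cP_n$ is a union of members of $\cE$. By \eqref{K} and
cancellation, there is a unitary $w\in B$ such that $w\Phi(1_U)w^*$ equals
$p_U=1_U\circ\gamma_n$ for all $U\in\cP_n$. The unitaries
\[ w\Phi(z1_U)w^*\quad\text{and}\quad(z1_U)\circ\gamma_n \]
of $p_UBp_U$ have spectrum $\T$, and by \eqref{K} they have the same class
in $K_1(p_UBp_U)\cong K_1(B)$. A tracial state of this full corner is a
multiple of the restriction of a tracial state $\tau$ of $B$. By rigidity,
$\tau\circ\Phi$ and $\tau$ restrict to products with Lebesgue measure on
$X\times\T$ and $Y\times\T$. Since $\gamma_n$ is isometric on each circle,
$\tau$ vanishes on the $k$-th powers of both unitaries for all $k\ne0$.
Applying Theorem \ref{TAF}(2) in each corner, we obtain a unitary
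$v_n\in B$ with
\[ v_n\Phi(1_U)v_n^*=1_U\circ\gamma_n\quad(U\in\cP_n),\qquad
\|v_n\Phi(z)v_n^*-z\circ\gamma_n\|<1/n. \]
As $z$ and the projections $1_U$, $U\in\bigcup_n\cP_n$, generate
$C(X\times\T)$, the second limit in \eqref{forth} follows.
The same argument for $\Phi^{-1}$ and $\chi_n'$ gives \eqref{back}.
\end{proof}

\end{document}
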